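\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\newcommand{\Qut}{{\rm Qut}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\pf}{\noindent{\it Proof :} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Quantum automorphism groups of strongly regular graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a primitive strongly regular graph with least eigenvalue $-m$ and at least $m^{10}$ vertices. We show that $X$ has quantum symmetry exactly when it is a square lattice graph, and that every graph quantum isomorphic to $X$ is isomorphic to $X$. For each $m$, this decides both questions for all but finitely many strongly regular graphs.
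\end{abstract}

\section{Introduction}

Following Wang's discovery of quantum permutation groups \cite{wang}, Bichon \cite{bichon} and Banica \cite{banica} attached compact quantum groups to finite graphs. Banica's quantum group $\Qut(X)$ contains $\Aut(X)$, and $X$ is said to have quantum symmetry when the two differ. Deciding when this happens has been a basic problem of the subject from the start (see \cite{bbc}, \cite{schmidt}). The companion notion of quantum isomorphism of two graphs came from nonlocal games \cite{atserias}, \cite{lmr}. It is undecidable in general, and it holds exactly when the two graphs receive the same number of homomorphisms from every planar graph \cite{mr}.

Strongly regular graphs are a natural test case for both notions, because the standard obstruction, the coherent algebra \cite{lmr}, sees nothing of such a graph beyond its parameters. The results known to us concern individual graphs or highly symmetric families. Schmidt \cite{schmidt} proved that the triangular graphs, the Hoffman--Singleton graph and several small graphs have no quantum symmetry. Schmidt and Yamashita \cite{sy} studied the $3$-transitive graphs, and Marashdeh \cite{marashdeh} has recently settled the Paley graphs of prime order up to $241$. In the other direction, the square lattice graphs of order at least $4$, the Clebsch graph, the Higman--Sims graph and the binary affine polar graphs do have quantum symmetry (see \cite{folded}, \cite{sy}). There are also strongly regular graphs on $120$ vertices which are quantum isomorphic without being isomorphic \cite{e8}. The largest families, which come from Latin squares and Steiner systems, are of a different nature: there are enormously many graphs with the same parameters, and typically they have no automorphism to work with.

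In this article we determine, for every $m$, which strongly regular graphs with least eigenvalue $-m$ have quantum symmetry, up to finitely many exceptions. Among the primitive ones with at least $m^{10}$ vertices only the square lattice graphs do, and quantum isomorphism coincides with isomorphism throughout this range (Theorem \ref{main}). For the two large families the bounds are much better. For instance, we cover every Latin square of order at least $5$ and every Steiner triple system on more than $15$ points (Corollary \ref{families}). We do not list the finitely many exceptions, but the last subsection gives a partial result for conference graphs, which always lie in the exceptional range.

The plan of the proof resembles the one used by Bhowmick and Goswami \cite{bg} for the Podle\'s spheres. They first deduce from the preservation of eigenspaces that the action is linear, that is, it preserves a small canonical subspace. They then extract commutation relations from multiplicativity and the antipode. For us the adjacency matrix of the neighbourhood of a vertex takes the place of the Dirac operator, the small subspace is spanned by the lines through that vertex, and the antipode appears as transposition. Three ideas are borrowed. Proving commutation through the vanishing of products $u_{xa}u_{yw}u_{xb}$ is Schmidt's method \cite{schmidt}. Operators attached to a base point are used for quantum symmetry in \cite{marashdeh}. The recognition of lines as large cliques, and the reduction to geometries, are due to Bruck, Bose and Neumaier (\cite{bose}, \cite{neumaier}). The main new step is Proposition \ref{key}, a noncommutative form of Dedekind's lemma on the independence of automorphisms, applied to perspectivities between two lines.

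\section{Notations and preliminaries}

\subsection{Basics of magic unitaries}

All $C^*$-algebras are unital and nonzero. We write $I$ for an identity matrix and $J$ for an all-ones matrix. For finite sets $Y$ and $X$, a \emph{magic unitary} $u=(u_{xa})_{x\in Y,\,a\in X}$ is a matrix of projections in a $C^*$-algebra whose rows and columns all sum to $1$. Distinct entries of a row or of a column are then orthogonal. Moreover $|X|=|Y|$, the matrix $u$ is unitary, and $Ju=uJ$.

We denote the row $(u_{xa})_{a}$ by $u_x$, and say that two rows commute if their entries do. The following observation will be used several times. If $T=T^*$ and $u_{xa}Tu_{xb}=0$ for all $b\neq a$, then $u_{xa}T=u_{xa}Tu_{xa}$ is self-adjoint, so $T$ commutes with $u_{xa}$.

\subsection{Quantum automorphisms and quantum isomorphisms of graphs}

Graphs are finite and simple. We write $\sim$ for adjacency, $N(x)$ for the set of neighbours of $x$, and $A_X$ for the adjacency matrix of $X$. A \emph{quantum isomorphism} from $Y$ to $X$ is a magic unitary $u$ with $A_Yu=uA_X$. This relation is equivalent (see \cite{lmr}) to
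\begin{equation}\label{adj}
u_{xa}u_{yb}=0\quad\mbox{whenever exactly one of $x\sim y$ and $a\sim b$ holds.}
\end{equation}
The algebra $C(\Qut(X))$ is the universal $C^*$-algebra generated by the entries of a quantum isomorphism from $X$ to itself. Its coproduct is $u_{xa}\mapsto\sum_y u_{xy}\otimes u_{ya}$ and its antipode is $u_{xa}\mapsto u_{ax}$. The graph has no quantum symmetry exactly when this algebra is commutative.

If the entries of a quantum isomorphism from $Y$ to $X$ commute, then any character of the algebra they generate turns $u$ into a permutation matrix, so $Y\cong X$.

\subsection{Strongly regular graphs and partial geometries}

We refer to \cite{bvm} for the facts recalled here. A graph $X$, neither complete nor edgeless, is strongly regular with parameters $(n,k,\lambda,\mu)$ if it has $n$ vertices and
$$A_X^2=kI+\lambda A_X+\mu(J-I-A_X).$$
A quantum isomorphism is invertible and intertwines $I$, $J$ and the adjacency matrices. Hence a graph quantum isomorphic to $X$ is strongly regular with the same parameters.

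The graph $X$ is \emph{primitive} if both it and its complement are connected. The imprimitive graphs are the disjoint unions of equal cliques and their complements. They are determined by their parameters, and they have quantum symmetry, since they admit two transpositions with disjoint supports \cite{folded}. A primitive $X$ has three eigenvalues $k>r>-m$, with
\begin{equation}\label{param}
k=\mu+rm,\qquad \mu n=(k-r)(k+m).
\end{equation}
Here $r$ and $m\geq2$ are integers, except possibly for \emph{conference graphs}. These have parameters $(n,\frac{n-1}{2},\frac{n-5}{4},\frac{n-1}{4})$ and satisfy $n=(2m-1)^2$.

A \emph{partial geometry of type} $(s,m,\alpha)$, where $s,\alpha\geq1$ and $m\geq2$, is a finite set of points with a family of subsets, called lines, such that:

(i) every line has $s+1$ points, and every point is on $m$ lines;

(ii) two distinct points lie on at most one line;

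(iii) a point outside a line $L$ is collinear with exactly $\alpha$ points of $L$.

\noindent The \emph{point graph} joins distinct collinear points. If $\alpha\leq s$, it is strongly regular with $k=ms$ and $\mu=m\alpha$, and its other eigenvalues are $s-\alpha$ and $-m$. Two cases are of special importance.

When $\alpha=m-1$ the geometry is a net of order $q=s+1$, which is the same as $m-2$ mutually orthogonal Latin squares of order $q$. For $m=2$ the point graph is the \emph{square lattice graph} $K_q\,\square\,K_q$.

When $\alpha=m$ the geometry is the dual of a Steiner system $S(2,m,v)$ with $(v-1)/(m-1)=s+1$. The point graph is then the block graph of that system.

We shall use the following theorem of Neumaier, which incorporates earlier results of Bruck and Bose (\cite{neumaier}; see also \cite[Section 8.6]{bvm}).

\begin{thm}\label{neum}
Let $X$ be a primitive strongly regular graph with integer eigenvalues $k>r>-m$. Then $\mu\leq m^3(2m-3)$. If
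\begin{equation}\label{claw}
r+1>\tfrac12\, m(m-1)(\mu+1),
\end{equation}
then $X$ is the point graph of a partial geometry of type $(s,m,\alpha)$ with $\alpha\in\{m-1,m\}$.
\end{thm}

\begin{crlre}\label{large}
Let $X$ be a primitive strongly regular graph with least eigenvalue $-m$ and $n\geq m^{10}$ vertices. Then $X$ is the point graph of a partial geometry of type $(s,m,\alpha)$ with $\alpha\in\{m-1,m\}$ and $s>m(\alpha-1)$.
\end{crlre}

\pf Since $(2m-1)^2\leq m^4<m^{10}$, the graph is not a conference graph, so its eigenvalues are integers. Suppose that (\ref{claw}) fails. Then (\ref{param}) gives
$$k+m=\mu+(r+1)m\leq\mu\left(1+m^2(m-1)\right)\leq m^3\mu,$$
and more precisely $k+m\leq\mu+\frac12m^2(m-1)(\mu+1)\leq\frac12m^3(\mu+1)$. Therefore
$$n\leq\frac{(k+m)^2}{\mu}\leq\frac{m^6(\mu+3)}{4}\leq\frac{m^{10}}{2},$$
a contradiction. So (\ref{claw}) holds and Theorem \ref{neum} applies. Finally $r=s-\alpha$ and $\mu=m\alpha$, so (\ref{claw}) implies $s-\alpha+1>(m-1)(\alpha-1)$, which is the same as $s>m(\alpha-1)$. \qed

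\section{Graphs from partial geometries and their quantum automorphism groups}

\subsection{Description of the neighbourhoods}

In this subsection and the next, $X$ is the point graph of a partial geometry of type $(s,m,\alpha)$ with
\begin{equation}\label{hyp}
\alpha\geq2,\qquad s>m(\alpha-1).
\end{equation}
In particular $s>\alpha$. For $a\in X$, the lines through $a$ divide $N(a)$ into $m$ classes of size $s$. Let $B_a$ be the $0$-$1$ matrix of this equivalence relation, and let $A_a$ be the adjacency matrix of the graph induced on $N(a)$.

\begin{lmma}\label{local}
We have
\begin{equation}\label{ident}
B_a^2=sB_a,\qquad A_aB_a=(s-\alpha)B_a+(\alpha-1)J.
\end{equation}
Moreover, there is a real polynomial $f$ such that $B_a=f(A_a)$ for all $a\in X$.
\end{lmma}

\pf The first identity is clear. A vertex of $N(a)$ has $s-1$ neighbours in its own class and $\alpha-1$ in each other class, which gives the second. As the right hand side of the second identity is symmetric, $A_a$ commutes with $B_a$.

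On the range of $B_a$ we have $B_a=sI$, so $A_a=(s-\alpha)I+(\alpha-1)J/s$ there, and its eigenvalues are at least $s-\alpha$. Next, $A_a-B_a+I$ is the adjacency matrix of a regular graph of valency $(m-1)(\alpha-1)$. So on the kernel of $B_a$ the eigenvalues of $A_a$ are at most $(m-1)(\alpha-1)-1$, and this is less than $s-\alpha$ by (\ref{hyp}).

Among the finitely many eigenvalues of all the $A_a$, let $f$ take the value $s$ at those which are at least $s-\alpha$, and the value $0$ at the others. \qed

Now fix a graph $Y$ and a quantum isomorphism $u$ from $Y$ to $X$. No geometry is assumed on $Y$. The letters $x,y,z,p$ will denote vertices of $Y$, and $a,b,c,e,w$ vertices of $X$. Our argument has two steps. We first show that $u$ is linear, in the sense that it respects the span of the lines through each vertex, and hence extends to the lines. We then use the relations between points and lines to prove that all the entries commute.

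\subsection{Linearity of the action}

For $x\in Y$, let $A_x$ be the adjacency matrix of the graph induced on $N(x)$, and put $B_x=f(A_x)$. For $a\in X$, consider the matrix
$$M^{xa}=(u_{xa}u_{yw})_{y\in N(x),\,w\in N(a)}.$$

\begin{lmma}\label{inter}
Let $g$ be a polynomial in two noncommuting variables. Then
$$g(A_x,J)\,M^{xa}=M^{xa}\,g(A_a,J).$$
If $g(A_a,J)=0$ for all $a\in X$, then $g(A_x,J)=0$ for all $x\in Y$.
\end{lmma}

\pf By (\ref{adj}), $u_{xa}u_{yw}=0$ if exactly one of $y\in N(x)$ and $w\in N(a)$ holds. So multiplying the equations $A_Yu=uA_X$ and $Ju=uJ$ entrywise on the left by $u_{xa}$ gives $A_xM^{xa}=M^{xa}A_a$ and $JM^{xa}=M^{xa}J$. The first assertion follows.

For the second, let $y,y'\in N(x)$. Since $\sum_{a\sim w}u_{xa}u_{y'w}=1$, there are adjacent $a,w$ with $u_{xa}u_{y'w}\neq0$. Multiply the $(y,w)$ entry of $g(A_x,J)M^{xa}=0$ on the right by $u_{y'w}$. The result is $g(A_x,J)_{yy'}\,u_{xa}u_{y'w}=0$, so $g(A_x,J)_{yy'}=0$. \qed

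For $y\in Y$ and a line $L$ of $X$, define the projection
$$P_{y,L}=\sum_{w\in L}u_{yw}.$$
Let $x\sim y$, and let $a,w$ be distinct points of $L$. As $u_{xa}u_{ya}=0$, the $(y,w)$ entry of $B_xM^{xa}=M^{xa}B_a$ reads
\begin{equation}\label{lin}
u_{xa}\sum_{y'\in N(x)}B_x(y,y')\,u_{y'w}=u_{xa}P_{y,L}.
\end{equation}

\begin{lmma}\label{comm}
If $x\sim y$ and $a\in L$, then $u_{xa}$ commutes with $P_{y,L}$.
\end{lmma}

\pf Let $b\neq a$. There is a point $w\in L\setminus\{a\}$ with $w\not\sim b$. Indeed, if $b\in L$ we take $w=b$, and if $b\notin L$ such a point exists because $s>\alpha$. By (\ref{adj}), $u_{y'w}u_{xb}=0$ for every $y'\in N(x)$. Hence (\ref{lin}) gives $u_{xa}P_{y,L}u_{xb}=0$. This holds for all $b\neq a$, and the lemma follows. \qed

\begin{ppsn}\label{geom}
The cliques of size $s+1$ in $Y$ are the lines of a partial geometry of type $(s,m,\alpha)$ with point graph $Y$. For $y,y'\in N(x)$, the entry $B_x(y,y')$ is $1$ if $x,y,y'$ lie on a line, and $0$ otherwise.
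\end{ppsn}

\pf Fix $x$ and $y,y'\in N(x)$, and write $\beta=B_x(y,y')$. Choose a line $L$ and a point $a\in L$ with $u_{xa}P_{y',L}\neq0$. This is possible because these products, summed over all such pairs $(a,L)$, give $\sum_{a\sim w}u_{xa}u_{y'w}=1$. By Lemma \ref{comm}, $Q=u_{xa}P_{y,L}$ and $Q'=u_{xa}P_{y',L}$ are projections.

Multiply (\ref{lin}) on the right by $u_{y'w}$ and sum over $w\in L\setminus\{a\}$. We obtain $\beta Q'=QQ'$. Multiplying on the left by $Q$ gives $\beta^2Q'=\beta Q'$. Thus $\beta\in\{0,1\}$, and $\beta=1$ if $y=y'$.

By Lemma \ref{inter}, the identities (\ref{ident}) hold for $A_x$ and $B_x$. The first of them shows that the symmetric $0$-$1$ matrix $B_x$ is the matrix of an equivalence relation with classes of size $s$. There are $m$ classes, because $Y$ has valency $ms$. The second shows that each class is a clique, and that a vertex of $N(x)$ has $\alpha-1$ neighbours in each class other than its own.

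A clique in $N(x)$ which meets two classes therefore has at most $\alpha-1$ vertices in each class, and so at most $m(\alpha-1)<s$ vertices in all. Consequently the cliques of size $s+1$ through $x$ are exactly the $m$ sets consisting of $x$ and one class. Calling these cliques lines, we obtain axioms (i) and (ii) and the description of $B_x$.

We have also shown that a vertex outside a line has either $0$ or $\alpha$ neighbours on it. Let $z$ be outside a line $\ell$, and pick $x\in\ell$. If $z\sim x$, then $z$ has $\alpha$ neighbours on $\ell$. Otherwise $z$ and $x$ have $\mu=m\alpha$ common neighbours, spread over the $m$ lines through $x$, so each of these lines contains $\alpha$ of them. This proves (iii). \qed

\begin{dfn}\label{qgeom}
A quantum isomorphism between two partial geometries $Y$ and $X$ is a pair of magic unitaries $u=(u_{xa})$ and $U=(U_{\ell L})$ over the same $C^*$-algebra, indexed by points and by lines respectively, such that
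\begin{equation}\label{inc}
u_{xa}U_{\ell L}=0\quad\mbox{whenever exactly one of $x\in\ell$ and $a\in L$ holds.}
\end{equation}
\end{dfn}

\begin{ppsn}\label{extend}
There is a magic unitary $U$ such that $(u,U)$ is a quantum isomorphism between the geometries on $Y$ and $X$.
\end{ppsn}

\pf Let $\ell$ be a line of $Y$ and $L$ a line of $X$. For distinct $x,y\in\ell$, put
$$U_{\ell L}=P_{x,L}P_{y,L}=\sum_{a,w\in L,\ a\neq w}u_{xa}u_{yw}.$$
By Lemma \ref{comm}, this is a projection and is symmetric in $x$ and $y$. By Proposition \ref{geom}, the left hand side of (\ref{lin}) is $u_{xa}\sum_{y'\in\ell\setminus\{x\}}u_{y'w}$, which does not depend on $y\in\ell\setminus\{x\}$. So $U_{\ell L}$ does not depend on $y$, nor, by symmetry, on $x$.

Each adjacent pair of $X$ lies on one line, so $\sum_LU_{\ell L}=1$. For fixed $x$, (\ref{adj}) gives
$$s\sum_{\ell\ni x}U_{\ell L}=\sum_{y\sim x}\ \sum_{a,w\in L,\ a\neq w}u_{xa}u_{yw}=s\sum_{a\in L}u_{xa}.$$
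Thus $\sum_{\ell\ni x}U_{\ell L}=P_{x,L}$. Summing over $x$, we get $(s+1)\sum_\ell U_{\ell L}=s+1$, so $U$ is a magic unitary. Finally, $U_{\ell L}\leq P_{x,L}$ if $x\in\ell$, while $U_{\ell L}$ is orthogonal to $P_{x,L}$ if $x\notin\ell$. This is (\ref{inc}). \qed

\subsection{Identification of $\Aut(X)$ as the quantum automorphism group}

Up to Theorem \ref{rigid}, we let $(u,U)$ be any quantum isomorphism between two partial geometries of type $(s,m,\alpha)$ with $\alpha\geq2$. The inequality $s>m(\alpha-1)$ is not needed here. Definition \ref{qgeom} is unchanged if we transpose $u$ and $U$, and it is also unchanged if we exchange points and lines. Each relation we derive therefore yields further ones.

\begin{lmma}\label{rel}
{\rm (a)} If $x\in\ell$, the rows $u_x$ and $U_\ell$ commute.

{\rm (b)} If $x,y$ are distinct points of $\ell$, then $U_{\ell L}=\sum u_{xa}u_{yb}$, summed over distinct $a,b\in L$.

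{\rm (c)} If $\ell,\ell'$ are distinct lines through $x$, then $u_{xa}=\sum U_{\ell L}U_{\ell'L'}$, summed over distinct lines $L,L'$ through $a$.

{\rm (d)} If $x,p$ are distinct and collinear and $u_{xa}u_{pc}u_{xb}\neq0$, then some line contains $a$, $b$ and $c$.

{\rm (e)} If $a,c$ are distinct and collinear and $u_{xa}u_{pc}\neq0$, then some line contains $x$ and $p$.
\end{lmma}

\pf (a) For $a\neq b$ we have $0=\sum_Lu_{xa}U_{\ell L}u_{xb}$. By (\ref{inc}), only a line through both $a$ and $b$ can contribute, and there is at most one such line. Hence every term vanishes, and (a) follows.

(b) By (a) and (\ref{inc}), $U_{\ell L}u_{xa}u_{yb}=0$ unless $a,b$ are distinct points of $L$. If they are, then $L$ is the only line with this property, so $U_{\ell L}u_{xa}u_{yb}=u_{xa}u_{yb}$. Now sum over $a$ and $b$.

(c) This is (b) with points and lines exchanged. The proof of (b) applies because two distinct lines share at most one point.

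(d) Let $\ell$ be the line through $x$ and $p$. For some $L$ we have $U_{\ell L}u_{xa}u_{pc}u_{xb}\neq0$. Since $U_{\ell L}$ commutes with the other three factors, (\ref{inc}) forces $a,b,c\in L$.

(e) If $u_{xa}u_{pc}\neq0$, then $u_{xa}u_{pc}u_{xa}\neq0$. Apply (d) to the transposed pair. \qed

\begin{ppsn}\label{key}
Every row $U_\ell$ commutes with every row $u_p$.
\end{ppsn}

\pf By Lemma \ref{rel}(a), we may assume that $p\notin\ell$. Fix distinct lines $L,L'$ of $X$ and put
$$T_c=U_{\ell L}\,u_{pc}\,U_{\ell L'}.$$
We have to show that every $T_c$ is zero. By (\ref{inc}), $T_c=0$ for $c\in L\cup L'$. So we only consider $c\notin L\cup L'$, and for these points
\begin{equation}\label{sumzero}
\sum_cT_c=U_{\ell L}U_{\ell L'}=0.
\end{equation}
We shall show that the nonzero $T_c$ are linearly independent.

Let $D$ be the set of the $\alpha$ points of $\ell$ which are collinear with $p$, and let
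$$\Phi_c=\{(a,b)\in L\times L' : \mbox{some line contains $a$, $b$ and $c$}\}$$
be the perspectivity with centre $c$. A line through $c$ meets each of $L$ and $L'$ at most once. Hence a pair in $\Phi_c$ is determined by either of its coordinates.

\medskip
\noindent{\it Step 1.} We claim that
\begin{equation}\label{eigen}
\sum_{x\in D}u_{xa}T_cu_{xb}=\begin{cases}T_c&\mbox{if }(a,b)\in\Phi_c,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
For $x\in D$, Lemma \ref{rel}(a) gives $u_{xa}T_cu_{xb}=U_{\ell L}u_{xa}u_{pc}u_{xb}U_{\ell L'}$. By (\ref{inc}) and Lemma \ref{rel}(d), this is zero unless $(a,b)\in\Phi_c$. That proves the second case.

Now let $(a,b)\in\Phi_c$. Since $b$ is the only partner of $a$, we have $u_{xa}T_cu_{xb}=u_{xa}T_c$ for $x\in D$. It remains to check that $u_{xa}T_c=0$ for $x\notin D$, because then
$$\sum_{x\in D}u_{xa}T_c=\sum_{x\in Y}u_{xa}T_c=T_c.$$
If $x\notin\ell$, then $u_{xa}U_{\ell L}=0$. If $x\in\ell\setminus D$, then $u_{xa}T_c=U_{\ell L}u_{xa}u_{pc}U_{\ell L'}$. This vanishes by Lemma \ref{rel}(e), as $a,c$ are distinct and collinear while $x,p$ are not collinear. The claim is proved.

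Summing (\ref{eigen}) over all $a,b\in X$ gives $\alpha T_c=|\Phi_c|\,T_c$. Thus $|\Phi_c|=\alpha$ whenever $T_c\neq0$.

\medskip
\noindent{\it Step 2.} We claim that $|\Phi_c\cap\Phi_{c'}|<\alpha$ for $c\neq c'$.

If $(a,b)$ is a common pair with $a\neq b$, then the line through $a$ and $b$ contains both $c$ and $c'$. It is therefore determined by $c$ and $c'$, and so is the pair $(a,b)$. The only other possible common pair is $(e,e)$, where $e$ is the intersection point of $L$ and $L'$, if there is one. So there are at most two common pairs. Since $\alpha\geq2$, it is enough to show that $\alpha\geq3$ when there are two.

Suppose that $(e,e)$ and $(a,b)$, with $a\neq b$, both lie in $\Phi_c$. Then $a\neq e$ and $b\neq e$. Let $M$ be the line containing $a$, $b$ and $c$. It does not contain $e$, for otherwise it would share the two points $a,e$ with $L$, whereas $c\notin L$. But $e$ is collinear with the three distinct points $a,b,c$ of $M$. Hence $\alpha\geq3$.

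\medskip
\noindent{\it Step 3.} Suppose that $T_c\neq0$ for some $c$. Consider the linear map
$$\Theta(Z)=\sum_{(a,b)\in\Phi_c}\ \sum_{x\in D}u_{xa}Zu_{xb}$$
on the ambient $C^*$-algebra. By (\ref{eigen}), $\Theta(T_{c'})=|\Phi_c\cap\Phi_{c'}|\,T_{c'}$ for every $c'$. This eigenvalue equals $\alpha$ for $c'=c$, by Step 1. For $c'\neq c$ it lies in $\{0,\dots,\alpha-1\}$, by Step 2. Applying $\prod_{j=0}^{\alpha-1}(\Theta-j)$ to (\ref{sumzero}) gives $\alpha!\,T_c=0$, a contradiction. \qed

\begin{thm}\label{rigid}
The entries of a quantum isomorphism between partial geometries of type $(s,m,\alpha)$ with $\alpha\geq2$ commute with each other.
\end{thm}

\pf Every point lies on $m\geq2$ lines. So Lemma \ref{rel}(c) puts each $u_{xa}$ in the algebra generated by the entries of $U$, and by Proposition \ref{key} the entries of $u$ commute. By Lemma \ref{rel}(b), the entries of $U$ lie in the algebra generated by those of $u$. \qed

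\begin{thm}\label{point}
Let $X$ be the point graph of a partial geometry of type $(s,m,\alpha)$ with $\alpha\geq2$ and $s>m(\alpha-1)$. Then $\Qut(X)=\Aut(X)$, and every graph quantum isomorphic to $X$ is isomorphic to $X$.
\end{thm}

\pf By Propositions \ref{geom} and \ref{extend} and Theorem \ref{rigid}, every quantum isomorphism from a graph $Y$ to $X$ has commuting entries. This gives the second assertion, and the case $Y=X$ gives the first. \qed

\begin{crlre}\label{families}
The conclusions of Theorem \ref{point} hold for:

{\rm (a)} the graph of $m-2$ mutually orthogonal Latin squares of order $q$, where $m\geq3$ and $q>(m-1)^2$;

{\rm (b)} the block graph of a Steiner system $S(2,m,v)$, where $m\geq2$ and $v>m^3-2m^2+2m$.
\end{crlre}

\pf In (a) we have $s=q-1$ and $\alpha=m-1$. In (b) we have $s=(v-m)/(m-1)$ and $\alpha=m$. In each case the stated inequality is $s>m(\alpha-1)$. \qed

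\begin{thm}\label{main}
Let $X$ be a primitive strongly regular graph with least eigenvalue $-m$ and at least $m^{10}$ vertices. Then:

{\rm (a)} $X$ has quantum symmetry if and only if it is a square lattice graph;

{\rm (b)} every graph quantum isomorphic to $X$ is isomorphic to $X$.
\end{thm}

\pf By Corollary \ref{large}, $X$ is the point graph of a partial geometry of type $(s,m,\alpha)$ with $\alpha\in\{m-1,m\}$ and $s>m(\alpha-1)$. If $\alpha\geq2$, Theorem \ref{point} shows that $X$ has no quantum symmetry and that (b) holds.

Otherwise $\alpha=1$ and $m=2$, so $X=K_q\,\square\,K_q$ with $q^2\geq2^{10}$. A square lattice graph with $q\geq4$ has quantum symmetry, because the quantum permutation group of $q$ points acts faithfully on one factor and is not classical \cite{wang}. A graph $Y$ quantum isomorphic to $X$ has the same parameters, and in particular $\mu=2$. By Corollary \ref{large}, $Y$ is the point graph of a partial geometry of type $(q-1,2,1)$, so $Y\cong K_q\,\square\,K_q$. \qed

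\begin{rmrk}
{\rm The strict inequalities in Corollary \ref{families} cannot be relaxed in general. For $(m,q)=(3,4)$, the Latin square graph of the Klein group is the complement of $K_4\,\square\,K_4$. For $(m,v)=(2,4)$, the block graph is the octahedron. Both have quantum symmetry. We do not expect the exponent $10$ in Theorem \ref{main} to be optimal, but it cannot be replaced by $2$: the affine polar graphs $VO^+(2j,2)$ have quantum symmetry \cite{sy} and satisfy $n=4(m-1)^2$.

The case $m=2$ of Corollary \ref{families}(b) contains Schmidt's theorem on triangular graphs \cite{schmidt}. For $m=3$, the corollary and \cite{mr} show that a Steiner triple system on more than $15$ points is determined by the numbers of homomorphisms from planar graphs to its block graph. Combined with Babai's theorem \cite{babai}, it also shows that almost all such block graphs have trivial quantum automorphism group.}
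\end{rmrk}

\subsection{The exceptional graphs}

For each $m$, Theorem \ref{main} leaves finitely many primitive graphs undecided. Some of them do have quantum symmetry, and we have no classification of these. The conference graphs all lie in this range, and we do not know whether one of them can have quantum symmetry. We can show, however, that the dual of the quantum automorphism group of a conference graph has property (T). The proof is a sum of squares argument in the spirit of \.Zuk \cite{zuk} and Ozawa \cite{ozawa}. A version of \.Zuk's criterion for discrete quantum groups was given by Vaes and Valvekens \cite{vv}.

Let $X$ be a set of $n$ points, and partition $X\times X$ into colour classes so that the transpose of a class is again a class. Write ${\rm col}(a,w)$ for the class of $(a,w)$. Let $\nu$ be the maximum, over $a\neq b$, of the number of $w$ with ${\rm col}(a,w)={\rm col}(b,w)$.

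\begin{thm}\label{gap}
Let $u$ be a magic unitary on $X$ which commutes with the $0$-$1$ matrix of every colour class, and put $H=\sum_x(1-u_{xx})$. Then
$$H^2\geq(n-2\nu)H.$$
In particular, if $2\nu<n$ and $u$ is the fundamental matrix of a quantum permutation group $G$, then the dual of $G$ has property {\rm (T)}.
\end{thm}

\pf Put $E_x=1-u_{xx}$. Fix $x,w\in X$ and let $i={\rm col}(x,w)$. Since $u$ commutes with the matrix of the class $i$, we have
$$K:=\sum_{a:\ {\rm col}(a,w)\neq i}u_{xa}=\sum_{y:\ {\rm col}(x,y)\neq i}u_{yw}.$$
Thus $E_x=K+R_{xw}$ and $E_w=K+R'_{xw}$, where
$$R_{xw}=\sum_{a\neq x:\ {\rm col}(a,w)=i}u_{xa},\qquad R'_{xw}=\sum_{y\neq w:\ {\rm col}(x,y)=i}u_{yw}$$
are projections orthogonal to $K$. Write $R$ and $R'$ for these two projections. From $(R+R')^2\geq0$ we get
$$E_xE_w+E_wE_x=2K+RR'+R'R\geq2K-R-R'=E_x+E_w-2R-2R'.$$
By the definition of $\nu$, we have $\sum_wR_{xw}\leq\nu E_x$ and $\sum_xR'_{xw}\leq\nu E_w$. Summing over $x$ and $w$ therefore gives $2H^2\geq2nH-4\nu H$.

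Suppose now that $2\nu<n$, and work in the universal $C^*$-algebra $C(G)$ with counit $\epsilon$. The spectrum of $H$ lies in $\{0\}\cup[n-2\nu,n]$. So the spectral projection $\Pi$ of $H$ at $0$ belongs to $C(G)$, and $\epsilon(\Pi)=1$. From $H\Pi=0$ we get $u_{xa}\Pi=\delta_{xa}\Pi$. Hence $Z\Pi=\epsilon(Z)\Pi$ for all $Z\in C(G)$. The existence of such a projection is equivalent to property (T) for the dual of $G$ \cite{ks}. \qed

\begin{crlre}
If $X$ is a conference graph, then the dual of $\Qut(X)$ has property {\rm (T)}.
\end{crlre}

\pf Use the three colours `equal', `adjacent' and `distinct and non-adjacent'. Two adjacent vertices have $\lambda$ common neighbours and $n-2k+\lambda$ common non-neighbours. For two non-adjacent vertices the numbers are $\mu$ and $n-2-2k+\mu$. In both cases the total is $(n-3)/2$. So $n-2\nu=3$, and Theorem \ref{gap} applies. \qed

This does not by itself force commutativity. The argument of Subsection 3.2 rests on a separation of eigenvalues in the neighbourhood of a vertex, caused by large cliques, and we have found no substitute for it in a general conference graph.

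\begin{thebibliography}{99}

\bibitem{atserias} A. Atserias, L. Man\v{c}inska, D. E. Roberson, R. \v{S}\'amal, S. Severini and A. Varvitsiotis, Quantum and non-signalling graph isomorphisms, J. Combin. Theory Ser. B 136 (2019).

\bibitem{babai} L. Babai, Almost all Steiner triple systems are asymmetric, Ann. Discrete Math. 7 (1980).

\bibitem{banica} T. Banica, Quantum automorphism groups of homogeneous graphs, J. Funct. Anal. 224 (2005).

\bibitem{bbc} T. Banica, J. Bichon and G. Chenevier, Graphs having no quantum symmetry, Ann. Inst. Fourier 57 (2007).

\bibitem{bg} J. Bhowmick and D. Goswami, Quantum isometry groups of the Podles spheres, J. Funct. Anal. 258 (2010).

\bibitem{bichon} J. Bichon, Quantum automorphism groups of finite graphs, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{bose} R. C. Bose, Strongly regular graphs, partial geometries and partially balanced designs, Pacific J. Math. 13 (1963).

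\bibitem{bvm} A. E. Brouwer and H. Van Maldeghem, Strongly regular graphs, Cambridge University Press, 2022.

\bibitem{ks} D. Kyed and P. M. So{\l}tan, Property (T) and exotic quantum group norms, J. Noncommut. Geom. 6 (2012).

\bibitem{lmr} M. Lupini, L. Man\v{c}inska and D. E. Roberson, Nonlocal games and quantum permutation groups, J. Funct. Anal. 279 (2020).

\bibitem{mr} L. Man\v{c}inska and D. E. Roberson, Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs, Proc. 61st IEEE FOCS, 2020.

\bibitem{marashdeh} M. F. Marashdeh, Two-basepoint Terwilliger algebras and the quantum symmetry of prime-order circulants, arXiv:2609.00462.

\bibitem{neumaier} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, Arch. Math. 33 (1979).

\bibitem{ozawa} N. Ozawa, Noncommutative real algebraic geometry of Kazhdan's property (T), J. Inst. Math. Jussieu 15 (2016).

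\bibitem{schmidt} S. Schmidt, On the quantum symmetry of distance-transitive graphs, Adv. Math. 368 (2020).

\bibitem{folded} S. Schmidt, Quantum automorphisms of folded cube graphs, Ann. Inst. Fourier 70 (2020).

\bibitem{e8} S. Schmidt, Quantum isomorphic strongly regular graphs from the $E_8$ root system, Algebr. Comb. 7 (2024).

\bibitem{sy} S. Schmidt and M. Yamashita, Quantum symmetry of $3$-transitive graphs, preprint.

\bibitem{vv} S. Vaes and M. Valvekens, Property (T) discrete quantum groups and subfactors with triangle presentations, Adv. Math. 345 (2019).

\bibitem{wang} S. Wang, Quantum symmetry groups of finite spaces, Comm. Math. Phys. 195 (1998).

\bibitem{zuk} A. \.Zuk, Property (T) and Kazhdan constants for discrete groups, Geom. Funct. Anal. 13 (2003).

\end{thebibliography}

\end{document}
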